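\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\divergenz}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\Wp}{W^{1,p(\cdot)}(\Omega)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title[A priori bounds without iteration]
{A priori bounds without iteration for elliptic equations with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B45, 35J25}
\keywords{A priori estimates, Conormal boundary condition, Nonstandard growth,
Truncation, Variable exponent spaces}

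\begin{document}

\begin{abstract}
We give a short proof of the global sup-bounds of Winkert and Zacher for
elliptic equations with variable growth exponents and a nonlinear conormal
boundary condition. In place of De Giorgi's iteration, the equation is tested
once, at a level found by minimizing a function of one real variable. The
exponent in the resulting estimate is explicit.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the boundedness of weak solutions to the conormal problem
\begin{equation}\label{problem}
\begin{aligned}
-\divergenz \cA(x,u,\nabla u)&=\cB(x,u,\nabla u) &\quad&\text{in }\Om,\\
\cA(x,u,\nabla u)\cdot\nu&=\cC(x,u) &&\text{on }\Gamma.
\end{aligned}
\end{equation}
Here $\Om\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain with boundary
$\Gamma$, outer normal $\nu$ and surface measure $\sigma$. The model case is
the $p(x)$-Laplacian, for which $\cA=|\nabla u|^{p(x)-2}\nabla u$.

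For $p\in C(\clo)$ with $p>1$, let $p^*=Np/(N-p)$ and $p_*=(N-1)p/(N-p)$ at
the points where $p<N$, and let $p^*=p_*=\infty$ elsewhere. We work under the
hypotheses of Winkert and Zacher \cite{WZ}.
\begin{enumerate}
\item[(H)] The exponents $p,q_0\in C(\clo)$ and $q_1\in C(\Gamma)$ satisfy
\[
1<p\le q_0<p^*\ \text{ on }\clo,\qquad p\le q_1<p_*\ \text{ on }\Gamma .
\]
The maps $\cA$, $\cB$, $\cC$ are Carath\'eodory functions, and there are
positive constants $a_i,b_j,c_l$ with
\begin{align*}
\text{(H1)}\quad&|\cA(x,z,\xi)|\le a_0|\xi|^{p(x)-1}
   +a_1|z|^{q_0(x)(1-1/p(x))}+a_2,\\
\text{(H2)}\quad&\cA(x,z,\xi)\cdot\xi\ge a_3|\xi|^{p(x)}-a_4|z|^{q_0(x)}-a_5,\\
\text{(H3)}\quad&|\cB(x,z,\xi)|\le b_0|\xi|^{p(x)(1-1/q_0(x))}
   +b_1|z|^{q_0(x)-1}+b_2,\\
\text{(H4)}\quad&|\cC(x,z)|\le c_0|z|^{q_1(x)-1}+c_1
\end{align*}
for all $z\in\R$, $\xi\in\R^N$ and a.a.\ $x\in\Om$ (in (H4), a.a.\
$x\in\Gamma$).
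\end{enumerate}
We call $u\in\Wp$ a {\bf weak subsolution} of \eqref{problem} if
\begin{equation}\label{weak}
\int_\Om\cA(x,u,\nabla u)\cdot\nabla\varphi\,dx\le
\int_\Om\cB(x,u,\nabla u)\varphi\,dx+\int_\Gamma\cC(x,u)\varphi\,d\sigma
\end{equation}
whenever $0\le\varphi\in\Wp$. A {\bf weak supersolution} satisfies the reverse
inequality, and a {\bf weak solution} satisfies both.

The functions $1/p^*=(1/p-1/N)_+$ and $1/p_*=\frac{N}{N-1}(1/p-1/N)_+$ are
continuous, where $y_+=\max(y,0)$. By compactness we can therefore fix
$\theta\in(0,1)$, determined by the exponents, such that
\begin{equation}\label{theta}
q_0<\theta p^*\ \text{ on }\clo,\qquad q_1<\theta p_*\ \text{ on }\Gamma .
\end{equation}
Our aim is a short proof of the following theorem.

\begin{theorem}\label{main}
Assume {\rm(H)} and put $\alpha=\frac{1}{N(1-\theta)}$. There is a constant
$C>0$, depending only on $p,q_0,q_1,a_3,a_4,a_5,b_0,b_1,b_2,c_0,c_1,N$ and
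$\Om$, with the following properties.
\begin{enumerate}
\item[(i)] For every weak subsolution $u$ of \eqref{problem}, both
$\esssup_\Om u$ and $\esssup_\Gamma u$ are at most
\[
2\max\left(1,\,C\left[\int_\Om u_+^{q_0(x)}dx
+\int_\Gamma u_+^{q_1(x)}d\sigma\right]^\alpha\right).
\]
\item[(ii)] For every weak supersolution $u$ of \eqref{problem}, both
$\essinf_\Om u$ and $\essinf_\Gamma u$ are at least
\[
-2\max\left(1,\,C\left[\int_\Om(-u)_+^{q_0(x)}dx
+\int_\Gamma(-u)_+^{q_1(x)}d\sigma\right]^\alpha\right).
\]
\end{enumerate}
\end{theorem}

With an unspecified $\alpha$, the bounds in $\Om$ are the statement of
\cite[Theorem 1.1]{WZ}. The corrigendum \cite{WZc} replaced them by bounds of
the form $C(1+M)^\alpha$ in $\Om$ and on $\Gamma$, where $M$ is the expression
in square brackets. Since $2\max(1,CM^\alpha)\le2\max(1,C)(1+M)^\alpha$,
Theorem \ref{main} contains both versions. As in \cite{WZ}, the exponents need
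only be continuous, and $p$ may reach or exceed $N$. The bracketed quantities
are always finite (see Section \ref{sec2}), which gives the next statement.

\begin{corollary}
Under {\rm(H)}, every weak solution of \eqref{problem} is essentially bounded
in $\Om$ and on $\Gamma$, and it obeys both estimates of Theorem \ref{main}.
\end{corollary}

The new point is the choice of the truncation level. Let $m(t)$ be the part of
$M$ that comes from the set $\{u>t\}$. For suitable $K$ and $\delta$ we take a
minimum point $k$ of
\[
t\mapsto t+K\big(m(t)/M\big)^\delta,\qquad t\ge K.
\]
Minimality forces a fixed fraction of $m(k)$ to lie a definite distance above
$k$. The energy estimate for $(u-k)_+$ and Sobolev's inequality allow this only
if $m(k)=0$. Thus no sequence of levels occurs, and there is no recursive
inequality to derive or to solve. In particular we do not need the lemma on
geometric convergence whose correction was the purpose of \cite{WZc}. The
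partition of unity and the H\"older estimates on level sets in \cite{WZ} also
drop out, and a single computation covers $\Om$ and $\Gamma$.

We briefly describe earlier work and what we take from it. De Giorgi's method
was applied to equations with $p(x)$-growth by Fan and Zhao \cite{FZ}. The
proof in \cite{WZ,WZc} combines it with localization and with a convergence
lemma of Ho and Sim \cite{HS}. That scheme was carried over to critical growth,
for more regular $p$, by Ho, Kim, Winkert and Zhang \cite{HKWZ}, and to double
phase problems by Ho and Winkert \cite{HW} and Ho, Kim and Winkert \cite{HKW}.
More general growth conditions are treated by Ri and Ri \cite{RR}. For $p=2$,
Buscetto et al.\ \cite{BRST} measure level sets with a weight depending on the
solution and conclude with the Hartman--Stampacchia lemma.

Our energy estimate (Lemma \ref{energy}) is essentially
\cite[Lemma 3.1]{WZ}, and the idea of freezing the exponents on small balls is
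also taken from \cite{WZ}. Both steps are proved in full below. The
minimization in Lemma \ref{level} is an elementary case of the penalization
behind Ekeland's principle \cite{E}, and it is akin to the doubling lemma of
Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. Levels adapted to the solution
are used, within an iteration, by Kilpel\"ainen and Mal\'y \cite{KM} and by De
Filippis and Mingione \cite[Section 12]{DM}. We are not aware of an earlier
proof of Theorem \ref{main} that works with a single level.

Section \ref{sec2} contains the notation, a local form of Sobolev's inequality
and the lemma that selects the level. The energy estimate and the proof of the
theorem are given in Section \ref{sec3}.

\section{Notations and preliminaries}\label{sec2}

The space $\Wp$ consists of all $v\in W^{1,1}(\Om)$ with
$\int_\Om(|v|^{p(x)}+|\nabla v|^{p(x)})\,dx<\infty$. We regard $v$ as a
function on $\clo$, given on $\Gamma$ by its trace. Recall that $\nabla v=0$
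a.e.\ on $\{v=0\}$, that $(v-k)_+\in\Wp$ has gradient
$\chi_{\{v>k\}}\nabla v$, and that taking traces commutes with truncation and
with multiplication by smooth functions.

To treat the interior and the boundary together, we write $X_0=\Om$,
$X_1=\Gamma$, and define a finite measure $\mu$ and an exponent $q$ on $\clo$
by
\[
d\mu=dx,\quad q=q_0\quad\text{on }X_0,\qquad\qquad
d\mu=d\sigma,\quad q=q_1\quad\text{on }X_1 .
\]
The only embeddings we use are the classical Sobolev and trace theorems for
bounded Lipschitz domains (see \cite[Chapter 2]{Ne}). They state that, for a
constant exponent $1<s<N$ and $j\in\{0,1\}$,
\begin{equation}\label{sobolev}
\|w\|_{L^r(X_j,\mu)}\le C(s,N,\Om)\,\|w\|_{W^{1,s}(\Om)},
\qquad r=\frac{(N-j)s}{N-s}.
\end{equation}

\begin{lemma}\label{local}
There are Borel sets $U_1,\dots,U_n$ covering $\clo$, numbers $r_i>s_i>1$ and
a constant $S$, all depending only on $p,q_0,q_1,N,\Om$, such that for each $i$
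\begin{equation}\label{exponents}
q\le\theta r_i\ \text{ on }U_i,\qquad
0<\delta_i:=\frac1{s_i}-\frac1{r_i}\le\frac1N,
\end{equation}
and, for all $v\in\Wp$,
\begin{equation}\label{localsob}
\|v\|_{L^{r_i}(U_i,\mu)}\le S\left(\int_{\Om\cap\{v\ne0\}}
\big(1+|v|^{p(x)}+|\nabla v|^{p(x)}\big)\,dx\right)^{1/s_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j\in\{0,1\}$ and $y\in\overline{X_j}$. As $s$ increases to
$\min(p(y),N)$, the number $r$ in \eqref{sobolev} tends to $p^*(y)$ if $j=0$
and to $p_*(y)$ if $j=1$. By \eqref{theta} we may choose $1<s<\min(p(y),N)$
with $q_j(y)<\theta r$. The difference $1/s-1/r$ equals $1/N$ if $j=0$ and
$(1-1/s)/(N-1)$ if $j=1$, so it lies in $(0,1/N]$. By continuity there is an
open ball $B$ centred at $y$ such that $q_j<\theta r$ on $U:=B\cap X_j$ and
$s<p$ on $2B\cap\Om$.

Take $\zeta\in C_0^\infty(2B)$ with $\zeta=1$ on $B$. Since $t^s\le1+t^{p(x)}$
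for $t\ge0$ and $x\in2B\cap\Om$, the norm $\|\zeta v\|_{W^{1,s}(\Om)}^s$ is at
most a constant times the integral in \eqref{localsob}. Hence \eqref{sobolev}
with $w=\zeta v$ gives \eqref{localsob} for $U,s,r$. Finally, for each $j$,
finitely many of the balls $B$ cover the compact set $\overline{X_j}$.
\end{proof}

Since $|v|^q\le1+|v|^{r_i}$ on $U_i$, the lemma shows that
$\int_{\clo}|v|^q\,d\mu<\infty$ for all $v\in\Wp$. By (H) and Young's
inequality, the integrals in \eqref{weak} are then finite as well.

The next lemma takes the place of the iteration.

\begin{lemma}\label{level}
Let $K>0$ and let $f\colon[K,\infty)\to[0,1]$ be nonincreasing and right
continuous. Then there are $k,h$ with
\[
K\le k\le h\le2K,\qquad h-k=\tfrac12Kf(k),\qquad f(h)\ge\tfrac12f(k).
\]
\end{lemma}

\begin{proof}
The function $t+Kf(t)$ is lower semicontinuous and tends to infinity, so it
attains its minimum over $[K,\infty)$ at some $k$. Put $h=k+\frac12Kf(k)$.
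Comparison with $t=K$ gives $h\le k+Kf(k)\le K+Kf(K)\le2K$. Comparison with
$t=h$ gives $Kf(h)\ge Kf(k)-(h-k)=\frac12Kf(k)$.
\end{proof}

\section{Energy estimate and proof of Theorem \ref{main}}\label{sec3}

Given a weak subsolution $u$, we set
\[
m(t)=\int_{\{u>t\}}u^q\,d\mu\quad(t\ge0),\qquad
M=m(0)=\int_\Om u_+^{q_0(x)}dx+\int_\Gamma u_+^{q_1(x)}d\sigma ,
\]
where $\{u>t\}$ is taken in $\clo$. The function $m$ is finite and
nonincreasing, and it is right continuous by monotone convergence.

\begin{lemma}\label{energy}
There is $d\ge1$, depending only on $\max q_0$ and the constants in
{\rm(H2)--(H4)}, such that for $k\ge1$ the function $v=(u-k)_+$ satisfies
\[
\int_{\Om\cap\{u>k\}}\big(1+v^{p(x)}+|\nabla v|^{p(x)}\big)\,dx\le d\,m(k).
\]
\end{lemma}

\begin{proof}
On $\{u>k\}$ we have $u>1$ and $0<v\le u$. Write $G=|\nabla u|^{p}$. According
as $G^{1/q_0}\ge2b_0u/a_3$ or not, the product $b_0G^{1-1/q_0}u$ is at most
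$\frac{a_3}2G$ or at most $b_0(2b_0/a_3)^{q_0-1}u^{q_0}$. With
$b=\max_{\clo}b_0(2b_0/a_3)^{q_0-1}$, conditions (H2)--(H4) therefore give,
a.e.\ on the respective parts of $\{u>k\}$,
\begin{align*}
\cA(x,u,\nabla u)\cdot\nabla v&\ge a_3G-(a_4+a_5)u^{q_0},\\
\cB(x,u,\nabla u)\,v&\le\tfrac{a_3}2G+(b+b_1+b_2)u^{q_0},\\
\cC(x,u)\,v&\le(c_0+c_1)u^{q_1}.
\end{align*}
Inserting $\varphi=v$ in \eqref{weak} and absorbing the finite gradient term,
we obtain
\[
\frac{a_3}2\int_{\Om\cap\{u>k\}}G\,dx\le(a_4+a_5+b+b_1+b_2+c_0+c_1)\,m(k).
\]
It remains to note that $1+v^p\le2u^{q_0}$ on $\Om\cap\{u>k\}$, because
$p\le q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_i,s_i,r_i,\delta_i,S$ be as in Lemma \ref{local} and let
$\delta=\min_i\delta_i$. Fix $\Lambda\ge1$, depending only on the data listed
in the theorem, so large that
\begin{equation}\label{Lambda}
2^{1/\delta}\sum_{i=1}^n\big(4Sd\,\Lambda^{-\delta_i}\big)^{r_i}<1 .
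\end{equation}
Let $u$ be a weak subsolution. We may assume $M>0$, since otherwise $u\le0$.
We put
\[
K=\max(1,\Lambda M)^\alpha
\]
and show that $u\le2K$ holds $\mu$-a.e. This is assertion (i) with
$C=\Lambda^\alpha$.

\medskip
{\bf (i) Choice of the level.}
Apply Lemma \ref{level} to $f=(m/M)^\delta$ and write $\tau=f(k)$. We get
levels $K\le k\le h\le2K$ with
\begin{equation}\label{doubling}
h-k=\tfrac12K\tau,\qquad m(k)\le2^{1/\delta}m(h).
\end{equation}
It suffices to prove $m(k)=0$, for then $u\le k\le2K$ holds $\mu$-a.e. Suppose
that $m(k)>0$, and let $v=(u-k)_+$.

\medskip
{\bf (ii) A pointwise bound on $\{u>h\}$.}
On this set we have $u>K\ge1$ and $v/u\ge(h-k)/h\ge\tau/4$. Moreover, since
$\delta\le\delta_i\le1/N$ and $m(k)\le M$,
\[
K^{1-\theta}=\max(1,\Lambda M)^{1/N}\ge(\Lambda M)^{\delta_i},
\qquad \tau\ge\big(m(k)/M\big)^{\delta_i}.
\]
Consequently, for every $i$,
\begin{equation}\label{pointwise}
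u^\theta\le\frac{u}{K^{1-\theta}}\le\frac{4v}{K^{1-\theta}\tau}
\le\frac{4v}{(\Lambda m(k))^{\delta_i}}\qquad\text{on }\{u>h\}.
\end{equation}

\medskip
{\bf (iii) Conclusion for subsolutions.}
Lemmas \ref{local} and \ref{energy} give
$\|v\|_{L^{r_i}(U_i,\mu)}\le Sd\,m(k)^{1/s_i}$. On $U_i\cap\{u>h\}$ we have
$u^q\le(u^\theta)^{r_i}$ by \eqref{exponents}. Hence, by \eqref{pointwise} and
the identity $1/s_i-\delta_i=1/r_i$,
\[
\int_{U_i\cap\{u>h\}}u^q\,d\mu
\le\left(\frac{4Sd\,m(k)^{1/s_i}}{(\Lambda m(k))^{\delta_i}}\right)^{r_i}
=\big(4Sd\,\Lambda^{-\delta_i}\big)^{r_i}\,m(k).
\]
The sets $U_i$ cover $\clo$, so summation over $i$ and \eqref{Lambda} yield
$2^{1/\delta}m(h)<m(k)$. This contradicts \eqref{doubling}.

\medskip
{\bf (iv) Supersolutions.}
If $u$ is a weak supersolution, then $-u$ is a weak subsolution of the problem
with data $-\cA(x,-z,-\xi)$, $-\cB(x,-z,-\xi)$ and $-\cC(x,-z)$. These satisfy
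(H) with unchanged constants, so the second assertion follows from the first.
\end{proof}

\end{document}
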